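\documentclass[oneside, reqno]{amsart}

\usepackage{amssymb,amsmath,enumitem,geometry}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Density of Stability}
\newtheorem*{mproblem}{Volk's Finiteness Problem}
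\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Density of Stability for Piecewise Translations]{Density of Stability for Piecewise Translations in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{piecewise translation} cuts a polyhedron $\Omega\subset\R^d$ into $m$ pieces and translates each of them inside $\Omega$, with overlaps allowed. It is of \emph{finite type} if the iterated images of $\Omega$ stabilise. For $d=1$, Drach, Staresinic and van Strien proved that finite type holds on an open and dense set of parameters. For $d\ge2$, genericity of finite type was known for the smallest possible number of pieces, $m=d+1$.

We prove that for every $d\ge 2$, every $m$ and every polyhedral partition, finite type holds on an open and dense set of translation vectors. On this set it survives all small perturbations of the partition, and the map on the attractor is a rotation of a finite union of flat tori. This establishes the topological form of the higher-dimensional Boshernitzan--Kornfeld Conjecture.
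\end{abstract}

\maketitle

\section{Introduction}

\emph{Piecewise translations} are the higher-dimensional counterparts of interval translation maps. By a \emph{polyhedron} we mean a finite union of $d$-dimensional compact convex polytopes in $\R^d$. A piecewise translation of a polyhedron $\Omega$ is given by
\begin{itemize}
\item[--] a \emph{partition} $\Omega=P_1\cup\dots\cup P_m$ into polyhedra with disjoint interiors,
\item[--] \emph{translation vectors} $v=(v_1,\dots,v_m)\in(\R^d)^m$,
\end{itemize}
and it acts by
\[
T(x):=x+v_i\quad\text{for }x\in P_i,
\]
with an arbitrary choice of $i$ where several pieces meet. For a fixed partition, the \emph{parameter space} is
\[
\cV:=\{v : P_i+v_i\subset\inter\Omega\text{ for all }i\}.
\]
It is the interior of the set of $v$ for which every piece is mapped into $\Omega$. The sets $T^n(\Omega)$ decrease to the \emph{attractor} $X(T):=\bigcap_n T^n(\Omega)$. The map is of \emph{finite type} if $T^{n+1}(\Omega)=T^n(\Omega)$ for some $n$, and of \emph{infinite type} otherwise.

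For $d=1$, Boshernitzan and Kornfeld \cite{BK} found maps of infinite type and conjectured that they have measure zero. Renormalization confirmed this for three intervals and for some special families \cite{BT,SIA,BC,Vo14}. For any number of intervals, Drach, Staresinic and van Strien developed a perturbation theory \cite{DSS1}, characterised stable maps by the Absence of Critical Connections and Matching \cite{DSS2}, and proved that stable maps are dense \cite{DSS3}. Thus an open and dense set of interval translation maps is of finite type, with circle rotations as return maps.

Products of one-dimensional examples show that infinite type occurs in every dimension. Volk \cite{Vo17} posed the corresponding question.

\begin{mproblem}
Fix a partition of $\Omega\subset\R^d$ into $m>d+1$ pieces. Is the map of finite type for almost every choice of translation vectors?
\end{mproblem}

He also asked whether the attractor generically depends continuously on the parameters. Related conjectures and experiments appear in \cite{Tr}.

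The earlier results for $d\ge2$ concern maps that factor onto a single torus, because the differences $v_i-v_j$ lie in a lattice. Such factors were used for error diffusion by Adler, Nowicki, \'Swirszcz and Tresser \cite{ANST} and for sigma-delta quantisation by G\"unt\"urk and Thao \cite{GT}. See \cite{CJO} for a recent application to election methods. Volk \cite{Vo17} proved that a map with $m=d+1$ pieces is of finite type whenever its torus factor is minimal. For $m>d+1$, the differences $v_i-v_j$ typically generate a dense subgroup of $\R^d$, and this factor does not exist. We know of no earlier genericity result in that range, even for four pieces in the plane.

We prove the topological version of the finiteness problem, with the following notion of stability. An \emph{$\eta$-perturbation} of $v\in\cV$ is any map of the form
\[
T\colon\Omega\to\Omega,\qquad T(x)=x+\tilde v_{i(x)},\qquad |\tilde v-v|\le\eta,\quad \dist(x,P_{i(x)})\le\eta .
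\]
No regularity of $i(\cdot)$ is assumed, so the partition may be changed arbitrarily near its walls. The group $\R^d$ acts by translations on any finite disjoint union of flat tori $\R^d/\Lambda_j$. A \emph{rotation} of such a union is a bijection commuting with this action.

\begin{definition}[Stable parameters]\label{def:stable}
A parameter $v\in\cV$ is \emph{stable} if there are $\eta>0$ and $n\ge0$ such that for every $\eta$-perturbation $T$ of $v$:
\begin{enumerate}
\item $T^{n+1}(\Omega)=T^n(\Omega)$;
\item $T|_{X(T)}$ is conjugate to a rotation of a finite union of flat $d$-tori, by a bijection that is locally a translation.
\end{enumerate}
\end{definition}

\begin{mtheorem}
Let $d\ge2$. For every partition of a polyhedron $\Omega\subset\R^d$ into finitely many polyhedra, the stable parameters form an open and dense subset of $\cV$.
\end{mtheorem}

Only the vectors are perturbed. The pieces need not be convex or connected, and their walls need not be in general position. In smooth dynamics, density of stability holds for flows on orientable surfaces \cite{Pe} and fails in higher dimensions \cite{Sm}. For piecewise translations there is no such threshold.

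\begin{corollary}\label{cor:main}
Let $d\ge2$.
\begin{enumerate}[label=(\alph*)]
\item Fix a polyhedral partition, and let $T_v$ use the smallest available index on common boundaries. There is an open and dense set $\cV'\subset\cV$ on which $\overline{X(T_v)}$ varies continuously in the Hausdorff metric. Locally in $\cV'$, it moves by homeomorphisms of $\Omega$ that preserve every $P_i$.
\item One can choose $\cV'$ so that, for almost every $v\in\cV'$, an iterate of $T_v|_{X(T_v)}$ is conjugate to a finite union of minimal torus translations.
\item Consider all partitions of a polyhedron $\Omega$ into $m$ sets that are closures of disjoint non-empty open sets, with the Hausdorff topology. In the space of such partitions together with vectors satisfying $P_i+v_i\subset\inter\Omega$, finite type holds on an open and dense set.
\end{enumerate}
\end{corollary}

Part (a) is the analogue of stability in the sense of \cite{DSS2}. For polyhedral partitions, it answers Volk's question about generic continuity in $v$. We do not prove that the stable parameters have full measure, so the measure-theoretic problem remains open. Nor do we treat a \emph{fixed} partition with curved walls.

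An interval map has finitely many discontinuities, and the components of its attractor can be treated one after another. For $d\ge2$, the discontinuities form hypersurfaces. There is no evident bound on the number of components, and a perturbation that simplifies one of them may split the others. We therefore improve all components at once, by induction on the dimension of the rational subspaces near which the itinerary counts stay. The inductive step averages the dynamics to flows on $2$-tori and makes all these flows mode-locked. This is possible because a family of such flows without mode locking has an operator monotone rotation number, which forces more smoothness than our flows have.

The torus factor comes from \cite{ANST,GT,Vo17}, and our Matching condition is modelled on that of \cite{DSS2}. Confining orbits near rational subspaces by perturbing rational data is an idea from Novikov's problem \cite{Zo,DN}. Circle families without mode locking were studied in \cite{Pa}. For analytic diffeomorphisms, analyticity of the rotation number in the absence of plateaus also follows from \cite{BG} by reflection.

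Section~\ref{sec:prelim} introduces a dense set of \emph{base parameters}. Section~\ref{sec:base} describes their dynamics and shows that Matching implies stability. Section~\ref{sec:flows} treats mode locking and can be read independently. The main theorem and its corollary are proved in Section~\ref{sec:density}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
The partition is fixed from now on. Let $e_1,\dots,e_m$ be the standard basis of $\Z^m$, and let $\pi_v\colon\R^m\to\R^d$ be the linear map with $\pi_v(e_i)=v_i$.

A \emph{$v$-trajectory} is a sequence $(x_n,i_n)$ with $x_n\in P_{i_n}$ and $x_{n+1}=x_n+v_{i_n}$. Thus all choices on the walls are allowed. An \emph{$\eta$-trajectory} of $v$ is only required to satisfy
\[
\dist(x_n,P_{i_n})\le\eta,\qquad |x_{n+1}-x_n-v_{i_n}|\le\eta .
\]
Trajectories are indexed by $n\ge0$, except for \emph{full} trajectories, which are indexed by $\Z$. The \emph{counting vectors} are
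\[
k_n:=e_{i_0}+\dots+e_{i_{n-1}} .
\]
Along a $v$-trajectory, $\pi_v(k_n)=x_n-x_0$ is bounded, while $|k_n|\to\infty$. Two trajectories \emph{meet at time $n$} if $x_n=x'_n$. We can then \emph{splice} them, joining the past of one to the future of the other.

Choose a finite family $\cH$ of hyperplanes $H=\{\nu_H=c_H\}$ such that each $P_i$ is a union of closed cells of the arrangement $\cH$. A point is \emph{singular} if it lies on a member of $\cH$. Let $\F\subset\R$ be the countable field generated by the $c_H$ and the coefficients of the linear forms $\nu_H$. An \emph{$\cH$-polytope} is a $d$-dimensional convex polytope whose facets are parallel to members of $\cH$. Its edges are parallel to vectors of $\F^d$.

\subsection{Basic results and definitions}
Take $\eta_l$-trajectories of $v$, with $\eta_l\to0$, defined on time intervals that exhaust $\Z$. By compactness, a subsequence converges termwise to a full $v$-trajectory. The indices $i_n$ then agree with those of the limit on longer and longer intervals. We call this \emph{passing to a limit}. It immediately gives the next lemma.

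\begin{lemma}[Shadowing]\label{lem:shadow}
Let $v\in\cV$ and $\theta>0$. There are $\eta>0$ and $n_0$ such that for every $\eta$-trajectory of $v$ and every $n\ge n_0$, some full $v$-trajectory $(\bar x_j,\bar\imath_j)$ satisfies $\bar\imath_0=i_n$ and $|\bar x_0-x_n|<\theta$. \qed
\end{lemma}

\begin{definition}[Base parameters]
We call $v\in\cV$ a \emph{base parameter} if $v_i=w+b_i$ with all $b_i$ in a lattice $\Lambda$, where the $d^2+d$ coordinates of $w$ and of a basis of $\Lambda$ are algebraically independent over $\F$. We write $\Gamma:=\Lambda+\Z w$.
\end{definition}

Base parameters are dense in $\cV$, since $\Lambda$ can be arbitrarily fine. The translation by $w$ is minimal on $\R^d/\Lambda$. We call a linear form $\zeta$ on $\R^d$ \emph{rational} if $\zeta(\Lambda)\subset\Q$.

\begin{lemma}[General position]\label{lem:gp}
Let $v$ be a base parameter.
\begin{enumerate}[label=(\alph*)]
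\item If $0\neq\lambda\in\Q\Lambda$ and $H\in\cH$, then $\nu_H(\lambda)\notin\F$. A non-zero rational form does not vanish on any non-zero vector of $\F^d$.
\item A coset $y+\Gamma$ contains at most $d$ singular points. For each of them that lies in $\Omega$, say $x$, choose a piece $P_{\tau(x)}\ni x$. Then there are arbitrarily small $u\in\R^d$ such that $x+u\in\inter P_{\tau(x)}$ for all these $x$, and $y+u+\Gamma$ has no singular point.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the entries of a basis matrix of $\Lambda$ are algebraically independent over $\F$, and so are the entries of its inverse.

For a singular $x\in y+\Gamma$, let $N_x$ be the span of the forms $\nu_H$ with $x\in H$, and choose a basis of $N_x$ among these forms. We claim that the spaces $N_x$ are independent. Otherwise the union of their bases contains a minimal dependent family $\nu_1,\dots,\nu_k$, belonging to points $x_1,\dots,x_k$ that are not all equal. Up to scale it satisfies a unique relation $\sum a_j\nu_j=0$, and we may take all $a_j\in\F\setminus\{0\}$.

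Write $x_j=y+\sum_l n_{jl}g_l$ with $n_{jl}\in\Z$, where $g_0=w$ and $g_1,\dots,g_d$ is the basis of $\Lambda$. Then
\[
\sum_l\Big(\sum_j a_jn_{jl}\nu_j\Big)(g_l)=\sum_j a_j\nu_j(x_j)\in\F .
\]
Algebraic independence gives $\sum_ja_jn_{jl}\nu_j=0$ for every $l$. By uniqueness of the relation, $n_{jl}$ does not depend on $j$. So the $x_j$ are all equal, a contradiction.

Hence there are at most $d$ singular points, and the restrictions of $u$ to the spaces $N_x$ can be prescribed independently. For small $u$, the cell containing $x+u$ depends only on the restriction to $N_x$. The required inclusions therefore hold for all small $u$ in a non-empty open cone. It remains to avoid countably many hyperplanes.
\end{proof}

\section{The torus factor and Matching}\label{sec:base}

In this section $v$ is a base parameter, and trajectories are $v$-trajectories unless stated otherwise. Let $X$ be the set of points lying on full trajectories. It is a non-empty compact subset of $\inter\Omega$, and $x+v_i\in X$ whenever $x\in X\cap P_i$.

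\subsection{The torus factor}
We first show that the two sides of a discontinuity in $X$ always come back together.

\begin{lemma}\label{lem:merge}
There are integers $J\ge1$ and $M$ with the following property. For every $y\in\R^d$, the full trajectories with $x_0\in y+\Lambda$ split into exactly $J$ non-empty families, and there is a set $Z(y)$ of at most $M$ integers such that:
\begin{enumerate}[label=(\alph*)]
\item trajectories in the same family meet at every time outside $Z(y)$;
\item trajectories in different families never meet.
\end{enumerate}
\end{lemma}

\begin{proof}
The finite set $\Omega_y:=\Omega\cap(y+\Lambda)$ is mapped into $\Omega_{y+w}$. By minimality it is non-empty for every $y$. Call $y$ \emph{regular} if $y+\Gamma$ has no singular point. Let $J$ be the minimum of $\#T^n(\Omega_y)$ over all regular $y$ and all $n\ge0$, attained at $(y_1,n_1)$. It is also attained at $(y,n_1)$ for all regular $y$ near $y_1$. Every orbit of the translation by $w$ enters this neighbourhood, modulo $\Lambda$, in bounded time. So there is $N$ such that $\#T^n(\Omega_y)=J$ for all regular $y$ and all $n\ge N$.

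Now let $y$ be arbitrary. A choice $\tau$ as in Lemma~\ref{lem:gp}(b) defines a self-map $T_\tau$ of $\Omega\cap(y+\Gamma)$. By that lemma, on any finite number of the sets $\Omega_{y+nw}$, a small translation conjugates $T_\tau$ to the map $T$ on a regular coset. Thus the sets
\[
A_n^\tau:=T_\tau^N(\Omega_{y+(n-N)w})
\]
have $J$ elements, and $T_\tau\colon A^\tau_n\to A^\tau_{n+1}$ is a bijection.

Let $Z(y)$ be the set of $n$ for which some $\Omega_{y+jw}$ with $n-N\le j<n$ contains a singular point. It has at most $M:=dN$ elements. For $n\notin Z(y)$, the set $A_n:=A_n^\tau$ does not depend on $\tau$. For $n<n'$ outside $Z(y)$, the bijection $T_\tau^{n'-n}\colon A_n\to A_{n'}$ does not depend on $\tau$ either. Indeed, changing $\tau$ at one point affects at most one of the $J$ disjoint orbits, and two bijections between the same sets cannot differ at exactly one element.

These bijections identify all the $A_n$, $n\notin Z(y)$, with a single set of $J$ labels. A full trajectory never repeats a point, so it is an orbit of some $T_\tau$. Then $x_n\in A_n^\tau$ for all $n$, and the trajectory has a constant label. This defines the families and proves (a). If two trajectories meet, their splice carries the labels of both, which proves (b).
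\end{proof}

For $x,x'\in X$, write $x\sim x'$ if $x-x'\in\Lambda$ and the full trajectories with $x_0=x$ and $x_0'=x'$ belong to the same family. By Lemma~\ref{lem:merge} this does not depend on the chosen trajectories. It holds exactly when they meet at some time in $[-M,0]$.

\begin{proposition}[Torus factor]\label{prop:factor}
The quotient $\T:=X/{\sim}$ is a $J$-sheeted covering of $\R^d/\Lambda$, and hence a finite union of flat tori. The quotient map $p$ extends to a neighbourhood $X^+$ of $X$ as a map that is locally a translation. There is a rotation $R$ of $\T$, covering the translation by $w$, such that $p(x+v_i)=R\,p(x)$ for $x\in X\cap P_i$.
\end{proposition}

\begin{proof}
Let $x^l\to x$ and $x'^l\to x'$ in $X$, with $x^l-x'^l\in\Lambda$. This difference is eventually constant. Whether two trajectories meet in $[-M,0]$ depends only on their difference at time $0$ and on their indices in that interval. Passing to a limit, we see that for all large $l$,
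\begin{equation}\label{eq:locconst}
x^l\sim x'^l\iff x\sim x' .
\end{equation}
Hence $\sim$ is closed, $\T$ is compact and Hausdorff, and the natural map $\phi\colon\T\to\R^d/\Lambda$ is locally injective. It is also continuous and exactly $J$-to-one.

Take disjoint neighbourhoods of the $J$ points of a fibre, on each of which $\phi$ is injective. By compactness, every nearby fibre lies in their union, so it has one point in each. Thus $\phi$ is a covering.

Since $p$ is uniformly continuous and $\phi\circ p$ is the projection, $p(x')=p(x)+(x'-x)$ for all sufficiently close $x,x'\in X$. The same formula extends $p$ to a neighbourhood. By Lemma~\ref{lem:merge}, the shift of full trajectories induces a bijection $R$ of $\T$. It is continuous because the $P_i$ are closed. It covers a translation, so it commutes with the action of $\R^d$.
\end{proof}

By Lemma~\ref{lem:shadow}, there are $\eta_0>0$ and $n_0$ such that every $\eta_0$-trajectory satisfies
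\begin{equation}\label{eq:factor}
x_n\in X^+,\qquad p(x_{n+1})=R\,p(x_n)+(x_{n+1}-x_n-v_{i_n})\qquad(n\ge n_0).
\end{equation}
If $\dist(x_0,X)\le\eta_0$, this holds for all $n\ge0$, since we can prefix the past of a point of $X$. We will decrease $\eta_0$ and increase $n_0$ finitely many times without comment.

A \emph{block} is the union of an $R$-orbit of components of $\T$. By \eqref{eq:factor}, every $\eta_0$-trajectory \emph{follows} one block $B$, meaning that $p(x_n)\in B$ for all $n\ge n_0$. Put $X_B:=X\cap p^{-1}(B)$.

\subsection{Matching implies Stability}
Two trajectories that separate and meet again have the same total translation. This equality survives all perturbations of $v$ exactly when they have used each piece equally often.

\begin{definition}[Matching]
A block $B$ satisfies \emph{Matching} if, whenever two full trajectories in $X_B$ meet at times $n<n'$,
\[
\sum_{n\le j<n'}e_{i_j}=\sum_{n\le j<n'}e_{i'_j}.
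\]
\end{definition}

Suppose that $B$ satisfies Matching. For $x\sim x'$ in $X_B$, take full trajectories with $x_0=x$ and $x'_0=x'$, and a time $-n\le0$ at which they meet. Set
\begin{equation}\label{eq:kappa}
\kappa(x,x'):=\sum_{-n\le j<0}(e_{i_j}-e_{i'_j})\in\Z^m .
\end{equation}
By Matching and Lemma~\ref{lem:merge}(a), this depends neither on $n$ nor on the trajectories. We have $\pi_v\kappa(x,x')=x-x'$ and $\kappa(x,x')+\kappa(x',x'')=\kappa(x,x'')$. The argument for \eqref{eq:locconst} shows that $\kappa$ is locally constant on the graph of $\sim$.

\begin{lemma}\label{lem:sheets}
Let $B$ satisfy Matching. There are a set $\Sigma$ with an action of $\Z^m$, written additively, a bijection $\tilde R$ of $\Sigma$ commuting with this action, and a locally constant map $\sigma\colon X_B\to\Sigma$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\sigma(x+v_i)+e_i=\tilde R\sigma(x)$ for $x\in X_B\cap P_i$;
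\item $\Sigma/\Z^m$ is finite, all points of $\Sigma$ have the same stabiliser $L_0\subset\Z^m$, and $\pi_v$ maps $L_0$ isomorphically onto a lattice of $\R^d$;
\item a positive power of $\tilde R$ is the action of some $k_*\in\Z^m$;
\item the map $(x,k)\mapsto(x-\pi_v(k),\,\sigma(x)+k)$ sends $X_B\times\Z^m$ onto $\R^d\times\Sigma$, and it identifies $(x,k)$ with $(x',k')$ exactly when $x\sim x'$ and $k-k'=\kappa(x,x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde B$ be the quotient of $X_B\times\Z^m$ by the relation described in (d). Let $z\in B$ have preimages $x^1,\dots,x^a$ in $X$. The preimages of a nearby point $z+u$ are among the points $x^j+u$. Since $\kappa$ is locally constant, the formula
\[
(x^j+u,k)\mapsto\big(z+u,\;k-\kappa(x^j,x^1)\big)
\]
trivialises $\tilde B\to B$ near $z$. So this map is a principal $\Z^m$-covering, and the action of $\R^d$ lifts to $\tilde B$.

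The function $[x,k]\mapsto x-\pi_v(k)$ is well defined and $\R^d$-equivariant. It therefore maps each component of $\tilde B$ bijectively onto $\R^d$. Let $\Sigma$ be the set of components, and let $\sigma(x)$ be the component of $[x,0]$. This gives (d).

By \eqref{eq:kappa}, the rule $[x,k]\mapsto[x+v_i,k+e_i]$, for $x\in P_i$, is a well-defined continuous lift of $R$ that commutes with $\Z^m$. It induces a bijection $\tilde R$ of $\Sigma$ satisfying (a). The set $\Sigma/\Z^m$ is the set of components of $B$, and $R$ permutes these cyclically. Hence $\tilde R$ and $\Z^m$ generate a transitive abelian group. This gives (c) and the common stabiliser. Finally, $L_0$ is the deck group of a component of $\tilde B$ over a torus, and it acts by the translations $-\pi_v(k)$. This completes (b).
\end{proof}

\begin{proposition}\label{prop:matching}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $B$ satisfies Matching, there is a rational subspace $L_B\subset\R^m$ of dimension $d+1$ such that $\dist(k_n,L_B)$ is uniformly bounded over all $\eta_0$-trajectories following $B$ and all $n$.
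\item If every block satisfies Matching, then $v$ is stable.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\sigma$ takes finitely many values and extends to a locally constant map near $X_B$ with the same values. By Lemma~\ref{lem:shadow}, an $\eta_0$-trajectory following $B$ satisfies
\begin{equation}\label{eq:sheet}
\sigma(x_{n+1})+e_{i_n}=\tilde R\sigma(x_n)
\end{equation}
for $n\ge n_0$, and for all $n\ge0$ if it starts $\eta_0$-close to $X_B$. Thus
\[
\sigma(x_n)+(k_n-k_{n_0})=\tilde R^{\,n-n_0}\sigma(x_{n_0}).
\]
By Lemma~\ref{lem:sheets}, all $k_n$ lie in a fixed finite union of cosets of $L_0+\Z k_*$. Let $L_B$ be the span of this group. Its dimension is $d+1$: otherwise $\pi_v$ would be injective on $L_B$, and $k_n$ would be bounded along a $v$-trajectory in $X_B$. This proves (a).

For (b), let $T$ be an $\eta$-perturbation with vectors $\tilde v$, where $\eta$ is small. For each block, let $\Z^m$ act on $\R^d\times\Sigma$ by
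\[
k\cdot(y,\varsigma):=(y-\pi_{\tilde v}(k),\,\varsigma+k).
\]
Let $\T_{\tilde v}$ be the union of the quotients over all blocks. It is a finite union of tori $\R^d/\pi_{\tilde v}(L_0)$, and $R_{\tilde v}[y,\varsigma]:=[y,\tilde R\varsigma]$ is a rotation. Put $p_{\tilde v}(x):=[x,\sigma(x)]$ for $x$ near $X$. This map is locally a translation, and \eqref{eq:sheet} gives $p_{\tilde v}\circ T=R_{\tilde v}\circ p_{\tilde v}$ on $T^{n_0}(\Omega)$.

We use the following observation twice. If $k$ lies in a given finite union of cosets of $L_0$ and $|\pi_{\tilde v}(k)|$ is at most a given constant, then $k$ lies in a finite set that does not depend on $\tilde v$ near $v$.

\emph{The map $p_{\tilde v}$ sends $T^n(\Omega)$ onto $\T_{\tilde v}$ for all $n\ge n_0$.} Each point of $\T_{\tilde v}$ has a representative in a compact set independent of $\tilde v$. By Lemma~\ref{lem:sheets}(d), this representative is $(x-\pi_v(k),\sigma(x)+k)$, with $x\in X$ and $k$ in a fixed finite set. Its class is $p_{\tilde v}(\hat x)$, where $\hat x:=x+\pi_{\tilde v}(k)-\pi_v(k)$. For small $\eta$, the point $\hat x$ lies in $\Omega$ and is $\eta_0$-close to $X$. Hence $p_{\tilde v}(T^n\hat x)=R_{\tilde v}^n\,p_{\tilde v}(\hat x)$ for all $n$. The claim follows because $R_{\tilde v}$ is a bijection.

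\emph{There are $\eta>0$ and $n_1\ge n_0$ such that $p_{\tilde v}$ is injective on $T^{n_1}(\Omega)$ for every $\eta$-perturbation.} Otherwise we have a sequence of perturbations with $\eta\to0$, and points $x\ne x'$ with equal images and with longer and longer backward orbits. Equality of the images means that
\[
x-x'=\pi_{\tilde v}(k),\qquad\sigma(x')=\sigma(x)+k
\]
for some $k\in\Z^m$. By the observation, we may take $k$ constant along the sequence. Pass to a limit. By Lemma~\ref{lem:sheets}(d), the limit points satisfy $\bar x\sim\bar x'$ and $\kappa(\bar x,\bar x')=k$. Let the limit trajectories meet at time $-n\le 0$. Far along the sequence, the indices on $[-n,0]$ agree with those of the limit, so \eqref{eq:kappa} gives
\[
x_{-n}-x'_{-n}=x-x'-\pi_{\tilde v}(k)=0 .
\]
Since $T$ is single-valued, $x=x'$, a contradiction.

So $p_{\tilde v}$ maps both $T^{n_1}(\Omega)$ and its subset $T^{n_1+1}(\Omega)$ bijectively onto $\T_{\tilde v}$. The two sets are therefore equal, and $p_{\tilde v}$ is the required conjugacy.
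\end{proof}

\section{Mode locking for piecewise polynomial flows}\label{sec:flows}

\subsection{Definitions}
A \emph{spline} is a function on $\R^2$, with coordinates $(s,t)$, that is a constant plus a finite sum of $\Z^2$-periodisations of functions $(\text{polynomial})\cdot\mathbf 1_\Delta$. Here each $\Delta$ is a convex polygon with no horizontal side. The sides of these polygons and their integer translates are the \emph{edges}, and $\cE$ denotes their union. The endpoints and crossing points of edges are the \emph{vertices}. Fix $\vartheta>0$ such that all edges have slope at least $2\vartheta$ in absolute value.

Let $g$ be a real spline with $|g|\le\vartheta$ off $\cE$. A \emph{leaf} is a $\vartheta$-Lipschitz graph that solves
\[
\frac{dt}{ds}=g(s,t)
\]
off $\cE$. It meets each edge at most once. Near any point, each half of the cone of slopes $[-\vartheta,\vartheta]$ lies in a region where $g$ is a single polynomial. So exactly one leaf passes through each point.

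The \emph{holonomy} $\Phi_{s,s'}$ sends the height of a leaf at $s$ to its height at $s'$. It depends continuously on all the data. Outside a discrete set, its derivative is $\exp\int\partial_tg\,ds$ multiplied by one factor in $[1/3,3]$ for each edge crossed. Hence the holonomies with $|s-s'|\le1$ are uniformly bi-Lipschitz.

The map $G:=\Phi_{0,1}$ is a lift of a circle homeomorphism. We call $g$ \emph{locked} if, for some integers $l\ge1$ and $j$, the function $G^l(t)-t-j$ takes both positive and negative values. This is an open condition in the families considered below.

\subsection{Absence of locking implies smoothness}
We use Loewner's theorem \cite{Lo} in the following form. A $C^1$ function $\rho$ on an open interval is operator monotone if and only if all matrices of divided differences
\[
\Big(\frac{\rho(\alpha_i)-\rho(\alpha_j)}{\alpha_i-\alpha_j}\Big)_{i,j},
\]
with derivatives on the diagonal, are positive semidefinite. Operator monotone functions are real-analytic. Directly from the definition, their class is closed under pointwise limits.

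\begin{lemma}\label{lem:smooth}
Let $g$ be a spline and $I$ an open interval. Suppose that, for every $\alpha\in I$, we have $|g+\alpha|\le\vartheta$ and $g+\alpha$ is not locked. Then for almost every $\alpha\in I$, each holonomy $\Phi^\alpha_{s,s'}$ of $g+\alpha$ is $C^\infty$ near every $t$ such that $(s,t)\notin\cE$ and $(s',\Phi^\alpha_{s,s'}(t))\notin\cE$.
\end{lemma}

\begin{proof}
Let $c>0$ be a lower bound for the difference quotients of all $\Phi^\alpha_{s,s'}$ with $|s-s'|\le1$. Let $\alpha<\beta$, and let $\gamma$ be a leaf of $g+\beta$. Outside a finite set, the continuous function $s'\mapsto\Phi^\alpha_{s',s}(\gamma(s'))$ has lower derivative at least $c(\beta-\alpha)$. So for $0\le\delta\le1$,
\begin{equation}\label{eq:twist}
\begin{split}
\Phi^\alpha_{s+\delta,s}(\gamma(s+\delta))&\ge\gamma(s)+c(\beta-\alpha)\delta,\\
\Phi^\alpha_{s-\delta,s}(\gamma(s-\delta))&\le\gamma(s)-c(\beta-\alpha)\delta .
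\end{split}
\end{equation}
In particular $G_\alpha$ increases strictly with $\alpha$. Its rotation number $\rho(\alpha)$ is continuous and non-decreasing. It takes each rational value at most once, since a parameter between two such occurrences would be locked. We discard the countably many $\alpha$ with $\rho(\alpha)\in\Q$.

For the remaining $\alpha$, the circle map has a unique invariant probability measure. This measure has no atoms and depends continuously on $\alpha$. Extend its distribution function to a continuous function $F_\alpha(s,t)$ that is constant on leaves. Then $F_\alpha$ is non-decreasing in $t$, and $F_\alpha-t+\rho(\alpha)s$ is $\Z^2$-periodic. The measure $\mu_\alpha:=\partial_tF_\alpha$ is a flow-invariant probability on $\R^2/\Z^2$. Each leaf spends zero time in $\cE$, so $\mu_\alpha(\cE)=0$, and
\begin{equation}\label{eq:transport}
\partial_sF_\alpha=-(g+\alpha)\mu_\alpha .
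\end{equation}
For $\chi\in C_c(I)$, put
\[
F_\chi:=\int\chi(\alpha)F_\alpha\,d\alpha,\qquad f_\chi:=\partial_tF_\chi,\qquad
\cK(\alpha,\beta):=\frac{\rho(\beta)-\rho(\alpha)}{\beta-\alpha}.
\]
The kernel $\cK$ is integrable on $I\times I$, because $\rho$ is bounded and monotone. Norms and scalar products below are those of $L^2(\R^2/\Z^2)$.

\smallskip
\emph{Step 1: $f_\chi\in L^2$ and}
\begin{equation}\label{eq:cordoba}
\|f_\chi\|^2\le\frac2c\iint|\chi(\alpha)\chi(\beta)|\,\cK(\alpha,\beta)\,d\alpha\,d\beta .
\end{equation}
We estimate pairwise overlaps, as in C\'ordoba's argument \cite{Co}. Let
\[
f^\tau_\alpha(s,t):=\frac{F_\alpha(s,t+\tau)-F_\alpha(s,t)}{\tau}.
\]
This function is non-negative and has integral $1$. By Fubini's theorem,
\[
\langle f^\tau_\alpha,f^\tau_\beta\rangle\le\frac1\tau\int\big(F_\alpha(s,t+\tau)-F_\alpha(s,t-\tau)\big)\,d\mu_\beta(s,t).
\]
Suppose that $\beta-\alpha\ge\tau/c$, and put $\delta:=\tau/(c(\beta-\alpha))$. Let $\gamma$ be the leaf of $g+\beta$ through $(s,t)$. By \eqref{eq:twist}, the integrand is at most
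\[
F_\alpha(s+\delta,\gamma(s+\delta))-F_\alpha(s-\delta,\gamma(s-\delta)).
\]
By invariance, the $\mu_\beta$-integral of this expression is an additive function of $\delta$. As $\delta\to\infty$, the expression is $2\delta(\rho(\beta)-\rho(\alpha))+O(1)$. So its integral is exactly $2\delta(\rho(\beta)-\rho(\alpha))$, and
\[
\langle f^\tau_\alpha,f^\tau_\beta\rangle\le\tfrac2c\,\cK(\alpha,\beta)\qquad\text{for }|\beta-\alpha|\ge\tau/c .
\]
For all $\alpha$ and $\beta$ we have $\langle f^\tau_\alpha,f^\tau_\beta\rangle\le\omega_\alpha(\tau)/\tau$, where $\omega_\alpha$ is the modulus of continuity of $F_\alpha$ in $t$. The integral over the strip $|\beta-\alpha|<\tau/c$ is thus at most $\frac2c\int\omega_\alpha(\tau)\,d\alpha$, which tends to $0$ by dominated convergence. Since $\int\chi f^\tau_\alpha\,d\alpha\to f_\chi$ in distributions as $\tau\to0$, we obtain \eqref{eq:cordoba}.

\smallskip
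\emph{Step 2: the exact formula}
\begin{equation}\label{eq:gram}
\|f_\chi\|^2=\iint\chi(\alpha)\chi(\beta)\,\cK(\alpha,\beta)\,d\alpha\,d\beta .
\end{equation}
By \eqref{eq:transport}, $\partial_sF_\chi=-gf_\chi-f_{\alpha\chi}$, where $\alpha\chi$ denotes the function $\alpha\mapsto\alpha\chi(\alpha)$. Thus $F_\chi$ is the sum of $t\int\chi-s\int\rho\chi$ and a periodic $H^1$ function. The integral of the Jacobian of two such functions depends only on their linear parts. Hence, for $\chi_1,\chi_2\in C_c(I)$,
\begin{align*}
\langle f_{\chi_1},f_{\alpha\chi_2}\rangle-\langle f_{\alpha\chi_1},f_{\chi_2}\rangle
&=\int_{\R^2/\Z^2}\big(\partial_sF_{\chi_1}\partial_tF_{\chi_2}-\partial_tF_{\chi_1}\partial_sF_{\chi_2}\big)\\
&=\iint\chi_1(\alpha)\chi_2(\beta)\big(\rho(\beta)-\rho(\alpha)\big)\,d\alpha\,d\beta .
\end{align*}
The bilinear form $\langle f_{\chi_1},f_{\chi_2}\rangle$ is non-negative on non-negative functions, so it is given by a Radon measure on $I\times I$. The last display says that this measure equals $\cK\,d\alpha\,d\beta$ off the diagonal.

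Now cover a compact subinterval by short intervals, and apply \eqref{eq:cordoba} to bump functions that equal $1$ on them and have bounded overlap. Summing shows that the mass of the corresponding part of the diagonal is at most a constant times the integral of $\cK$ over an arbitrarily thin strip. This mass is therefore zero, which proves \eqref{eq:gram}.

\smallskip
\emph{Step 3: smoothness in $\alpha$.} By \eqref{eq:gram}, the kernel $\cK$ is positive semidefinite. The kernel of divided differences of a mollification of $\rho$ is a continuous average of translates of $\cK$. So the mollifications are operator monotone on slightly smaller intervals, and hence $\rho$ is operator monotone on $I$. By Loewner's theorem, $\rho$ and $\cK$ are analytic.

Integration by parts in \eqref{eq:gram} now gives $\|f_{\chi^{(n)}}\|\le C_n\|\chi\|_{L^1}$ for all $n$ and all smooth $\chi$ supported in a fixed compact set. All derivatives of the $L^2$-valued distribution $\chi\mapsto f_\chi$ thus have order zero, so it is a smooth function. In other words, $d\alpha\,d\mu_\alpha$ has a density $f(\alpha,s,t)$ with $\partial^n_\alpha f\in L^2_{\mathrm{loc}}$ for every $n$.

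\smallskip
\emph{Step 4: smoothness in $t$.} We use ellipticity along two transverse directions, as in \cite{LMM}. Work in a small box disjoint from $\cE$, where $\Phi(\alpha,t):=\Phi^\alpha_{s,s'}(t)$ is smooth. For almost every pair $s\ne s'$, both slices of $f$ have all their $\alpha$-derivatives in $L^2_{\mathrm{loc}}$, and
\begin{equation}\label{eq:slice}
f(\alpha,s,t)=f(\alpha,s',\Phi(\alpha,t))\,\partial_t\Phi(\alpha,t).
\end{equation}
Let $Y:=\partial_\alpha-(\partial_\alpha\Phi/\partial_t\Phi)\,\partial_t$, so that $Y\Phi=0$. By \eqref{eq:slice}, $Y^nf(\cdot,s,\cdot)\in L^2_{\mathrm{loc}}$ for all $n$. By \eqref{eq:twist}, $\partial_\alpha\Phi\ne0$, so the operator $\partial_\alpha^{2n}+Y^{2n}$ is elliptic. Hence this slice of $f$ is smooth. Transporting it by \eqref{eq:slice}, we conclude that $f$ is smooth off $\cE$. So for almost every $\alpha$, the function $F_\alpha$ is smooth in $t$ off $\cE$, with derivative $f$.

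For such an $\alpha$, suppose that $f$ vanishes at a point off $\cE$. The holonomies are bi-Lipschitz and preserve $F_\alpha$, so $f$ vanishes at all points of that leaf off $\cE$. Since $\rho(\alpha)$ is irrational, the closure of the leaf contains the support of $\mu_\alpha$. Then $\mu_\alpha$ is carried by $\cE$, which is impossible. So $f>0$ off $\cE$. The lemma follows from the identity $F_\alpha(s',\Phi^\alpha_{s,s'}(t))=F_\alpha(s,t)$ and the inverse function theorem.
\end{proof}

\subsection{Density of locking}

\begin{proposition}\label{prop:locking}
Let $D$ be a spline whose values off $\cE$ are probability vectors in $\R^m$. Suppose that $\bar D(t):=\int_0^1D(s,t)\,ds$ is not constant. Then there is a ball $W$ around $0\in\R^m$ such that $h\cdot D$ is locked for an open and dense set of $h\in W$.
\end{proposition}

\begin{proof}
Let $V=(s_V,t_V)$ be a vertex. Choose a small $\delta>0$ such that $[s_V-\delta,s_V+\delta]\times\{t_V\}$ meets $\cE$ only at $V$. Let $\psi(t,h)$ be the holonomy of $h\cdot D$ from $s_V-\delta$ to $s_V+\delta$, for $(t,h)$ near $(t_V,0)$. The leaf through $V$ starts at a height $t_V(h)$ that is analytic in $h$.

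All leaves passing above $V$ cross the same edges in the same order, and so do all leaves passing below $V$. Thus $\psi=\psi^+$ for $t\ge t_V(h)$ and $\psi=\psi^-$ for $t\le t_V(h)$. Each $\psi^\pm$ is a composition of transitions of polynomial flows between transversals, so it is analytic on a full neighbourhood of $(t_V,0)$. There are finitely many vertices modulo $\Z^2$. Choose $W$ so small that this description holds at all of them for $h\in W$.

Suppose that a non-empty open set $W'\subset W$ contains no locked parameter. Adding $\alpha(1,\dots,1)$ to $h$ adds $\alpha$ to $h\cdot D$. By Lemma~\ref{lem:smooth}, $\psi(\cdot,h)$ is smooth at $t_V(h)$ for a dense set of $h\in W'$. The analytic functions
\[
h\mapsto\partial_t^n(\psi^+-\psi^-)(t_V(h),h),\qquad n\ge0,
\]
therefore vanish on $W$. So $\psi^+=\psi^-$, and $\psi$ is analytic. It follows that
\[
\partial_h\psi(t,0)=\int_{s_V-\delta}^{s_V+\delta}D(s,t)\,ds
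\]
is analytic near $t_V$.

Any horizontal circle can be cut into segments of this kind and segments that contain no vertex and have endpoints off $\cE$. The integral of $D$ over a segment of the second kind is locally a polynomial in $t$. Hence $\bar D$ is analytic everywhere. It is also piecewise polynomial and periodic, so it is constant, a contradiction.
\end{proof}

\section{Density of Stability}\label{sec:density}

\subsection{Overview of the proof}
By Proposition~\ref{prop:matching}, it suffices to find in every open set a base parameter whose blocks all satisfy Matching. Call a block \emph{bad} if it fails Matching, and call its components bad as well.

Starting from any base parameter, we first make $w$ rational. The frequencies of the pieces along periodic orbits then vary from one orbit to another in each bad component (Lemma~\ref{lem:jump}). Next we add a slow drift. On each bad component it averages to a flow on a $2$-torus, and Proposition~\ref{prop:locking} allows us to lock all these flows simultaneously. Locking means that one more rational linear function of $k_n$ is bounded, on an open set of parameters (Proposition~\ref{prop:drop}). This lowers the dimension of the subspace near which $k_n$ stays, whatever happens to the number of blocks. The dimension cannot fall below $d+1$, so eventually no bad block remains.

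In the next two subsections, $v$ is a base parameter, with the notation of Section~\ref{sec:base}.

\subsection{Failure of Matching implies varying frequencies}
Let $w'\in\Q\Lambda$ be close to $w$, and put
\[
v'_i:=w'+b_i,\qquad \Gamma':=\Lambda+\Z w',\qquad R'z:=Rz+(w'-w).
\]
The group $\Gamma'$ is a lattice. A power of $R'$ is a deck transformation of $\phi\colon\T\to\R^d/\Lambda$, so $R'$ has finite order $q$. By \eqref{eq:factor}, a $\tilde v$-trajectory with $|\tilde v-v|\le\eta_0$ satisfies
\begin{equation}\label{eq:factor2}
p(x_{n+1})=R'p(x_n)+(\tilde v_{i_n}-v'_{i_n})\qquad(n\ge n_0).
\end{equation}

Let $\cW\subset\T$ be the set of $z$ such that $\Omega\cap(\phi(z)+\Gamma')$ contains a singular point. It is $R'$-invariant. It is a finite union of images of compact polytopes, each lying in a hyperplane parallel to a member of $\cH$. For $z\notin\cW$, the parameter $v'$ defines a single-valued self-map $T'$ of the finite set $\Omega\cap(\phi(z)+\Gamma')$. The full $v'$-trajectories in this set are its periodic orbits.

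\begin{lemma}\label{lem:periodic}
If $w'$ is close enough to $w$, then for every $z\notin\cW$ there is exactly one $T'$-periodic point $x(z)$ with $p(x(z))=z$.
\end{lemma}

\begin{proof}
Take $x\in X$ with $p(x)=z$. Then $p(T'^nx)=R'^nz$ for all $n\ge0$. If $n$ is a large multiple of $q$, then $T'^nx$ is a periodic point over $z$.

If uniqueness fails for a sequence $w'\to w$, take pairs of distinct periodic points with equal images and pass to a limit. The limit trajectories meet at some time in $[-M,0]$. The difference of two trajectories at that time is determined by their difference at time $0$, which lies in $\Lambda$, and by their indices. It does not involve $w'$. So far along the sequence the two periodic orbits also meet, and hence they coincide, a contradiction.
\end{proof}

Define $S(z):=e_i$ if $x(z)\in P_i$. This function is locally constant on $\T\setminus\cW$. For each component $C$ of $\T$, fix $z_C\in C$ and set
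\[
S_C(u):=\frac1q\sum_{j=0}^{q-1}S(R'^jz_C+u),\qquad u\in\R^d .
\]
This is the vector of frequencies of the pieces along the periodic orbit over $z_C+u$. Let $\Lambda_0\subset\Lambda$ be a sublattice of finite index that acts trivially on $\T$.

Whether $x\in\Omega$ is $T'$-periodic depends only on its cell in the finite arrangement
\[
\{H+\lambda : H\in\cH,\ \lambda\in\Gamma',\ |\lambda|\le\diam\Omega\}.
\]
On each cell of periodic points, $p$ is a translation. By Lemma~\ref{lem:periodic}, we conclude that, away from translates of the hyperplanes of $\cH$,
\begin{equation}\label{eq:polysum}
S_C\text{ is the $\Lambda_0$-periodisation of a finite sum }\sum_Q c_Q\mathbf 1_Q,
\end{equation}
where $c_Q\in\R^m$ and the $Q$ are $\cH$-polytopes.

\begin{lemma}\label{lem:jump}
If $w'$ is close enough to $w$, the following holds for every bad component $C$ and every lattice $\Lambda'\supset\Gamma'$: the average of $S_C$ over the translations in $\Lambda'/\Lambda_0$ is not almost everywhere constant.
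\end{lemma}

\begin{proof}
Let $B$ be the block of $C$. For almost every $y$, let $\Theta(y)$ be the sum of the vectors $e_{i(x)}$ over all $T'$-periodic points $x\in y+\Lambda'$ with $p(x)\in B$, where $x\in P_{i(x)}$. The group generated by $R'$ and $\Lambda'$ acts transitively on the points of $B$ over $y+\Lambda'$. So the average in question is a positive multiple of a translate of $\Theta$. We show that $\Theta$ has a jump.

Take two full $v$-trajectories that violate Matching, and splice them so that they agree outside the offending time interval. Choose a time before this interval and a time after it, both outside the exceptional set of Lemma~\ref{lem:merge}. After shifting time, we obtain $x\in X_B$ and $n\ge1$ such that:
\begin{itemize}
\item[--] $x$ is the only point in its $\sim$-class;
\item[--] all $v$-trajectories starting at $x$ are at the same point at time $n$;
\item[--] two of them have different counting vectors $k_n$.
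\end{itemize}

Let $U$ be a small ball around $0$, and let $w'$ be close to $w$. Consider $u\in U$ with $p(x+u)\notin\cW$. The first $n$ indices of $x+u$ under $T'$ are those of some $v$-trajectory of $x$. Hence $T'^n(x+u)-u$ does not depend on $u$.

The point $x+u$ is periodic. Indeed, the periodic point over $p(x+u)$ is close to $X$ by Lemma~\ref{lem:shadow}, and its image is close to $p(x)$. So it is close to $x$. It is congruent to $x+u$ modulo $\Lambda$, and therefore equal to $x+u$. Its period exceeds $n$, because $jw'\notin\Lambda$ for $1\le j\le n$.

Let $k(u)$ be the counting vector of the first $n$ steps of $x+u$. By Lemma~\ref{lem:gp}(b), each of the two different counting vectors is realised for $v$ on an open subset of $U$. This persists for $w'$ near $w$, so $k(u)$ is not almost everywhere constant. None of these conditions on $w'$ involves $\Lambda'$.

Now cut $U$ by the hyperplanes $H-x-\lambda$, with $H\in\cH$, $\lambda\in\Lambda'$ and $|\lambda|\le\diam\Omega$. Both $k(u)$ and $\Theta(x+u)$ are constant on the cells. Choose two adjacent cells with different values $k^+$ and $k^-$, and a generic point $u_*$ of their common facet. By Lemma~\ref{lem:gp}(a), different $\lambda$ give different hyperplanes. So $\Omega\cap(x+u_*+\Lambda')$ contains at most one singular point $x_*$.

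Since $k^+\ne k^-$, the orbit of $x+u_*$ visits $x_*$ before time $n$. In particular $x_*\in\inter\Omega$. The two cells thus define two self-maps of this finite set that differ only at $x_*$. Cycles avoiding $x_*$ are common to both maps. For each map, the cycle through $x_*$ is that of $x+u_*$, and it visits $x_*$ once, before time $n$. These two cycles meet at time $n$, so they agree from then until they return to $x+u_*$. Therefore $\Theta$ jumps by $k^+-k^-\ne0$.
\end{proof}

Fix such a $w'$. We now project to two dimensions without losing this variation. This is where we use $d\ge2$.

\begin{lemma}\label{lem:project}
There is a pair $\xi=(\xi_1,\xi_2)\colon\R^d\to\R^2$ of independent rational forms with the following property. Let $E:=\ker\xi$, and let $D_C(\xi(u))$ be the average of $S_C(u+\cdot)$ over the torus $E/(E\cap\Lambda_0)$. Then for every bad component $C$, the function $D_C$ is a spline and $\bar D_C$ is not constant.
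\end{lemma}

\begin{proof}
We use Brion's formula \cite{Br}. If a linear form $\zeta$ is non-constant on every edge of a $d$-dimensional convex polytope $Q$, then
\[
\int_Qe^{-2\pi i\zeta(x)}\,dx=\sum_Vc_V(\zeta)\,e^{-2\pi i\zeta(V)}.
\]
Here $V$ runs over the vertices, and each $c_V$ is a rational function, homogeneous of degree $-d$. By \eqref{eq:polysum} and Lemma~\ref{lem:gp}(a), the Fourier coefficients $\widehat S_C(\zeta)$ have this form, with vector-valued $c_V$, for all non-zero $\zeta$ in the dual lattice $\Lambda_0^*$.

Choose a lattice $\Lambda'\supset\Gamma'$ that contains all differences $V-V'$ lying in $\Q\Lambda$, for all bad $C$. For $\zeta\in\Lambda'^*$ we can merge the corresponding terms. So we may assume that no difference of distinct vertices in the same sum lies in $\Q\Lambda$. By Lemma~\ref{lem:jump}, $\widehat S_C$ does not vanish identically on $\Lambda'^*\setminus\{0\}$. Hence some merged coefficient $c_{V(C)}$ is a non-zero rational function.

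For $V\ne V'$, the set of $\zeta\in\Lambda'^*$ with $\zeta(V-V')\in\Z$ is a subgroup of rank less than $d$. A lattice is not contained in a proper algebraic set. So we can choose a non-zero $\zeta\in\Lambda'^*$ outside all these subgroups, with $c_{V(C)}(\zeta)\ne0$ for every bad $C$. Then
\[
j^d\,\widehat S_C(j\zeta)=\sum_Vc_V(\zeta)\big(e^{-2\pi i\zeta(V)}\big)^j
\]
is a non-trivial combination of distinct geometric progressions. It is therefore non-zero for some $j=j(C)\ge1$.

Take $\xi_2$ to be $\zeta$ and $\xi_1$ to be any rational form independent of it. Divide both by an integer so that $\xi(\Lambda_0)\supset\Z^2$. By \eqref{eq:polysum}, $D_C$ is a finite combination of $\Z^2$-periodisations of fibre volumes
\[
(s,t)\mapsto\operatorname{vol}_{d-2}\big(Q\cap\xi^{-1}(s,t)\big)
\]
of $\cH$-polytopes. Such a function is a polynomial on each convex polygon cut out of $\xi(Q)$ by the lines through the images of the edges of $Q$. By Lemma~\ref{lem:gp}(a), none of these lines is horizontal. So $D_C$ is a spline. Finally, up to normalisation, $\widehat S_C(j\zeta)$ is a Fourier coefficient of $\bar D_C$ at a non-zero frequency.
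\end{proof}

\subsection{Locking gives a new bounded quantity}

\begin{proposition}\label{prop:drop}
Let $U\subset\cV$ be an open neighbourhood of the base parameter $v$, contained in the $\eta_0$-ball around $v$. There are $v'\in U$, a non-empty open set $U'\subset U$, a constant $K$, and finitely many non-zero linear forms $\zeta$ on $\R^d$ with $\zeta\pi_{v'}(\Z^m)\subset\Q$, such that the following holds. For every $\tilde v\in U'$ and every $\tilde v$-trajectory following a bad block, one of these forms satisfies
\[
|\zeta\pi_{v'}(k_n)|\le K\quad\text{for all }n .
\]
\end{proposition}

\begin{proof}
Take $v'\in U$ and $\xi$ as above. By Proposition~\ref{prop:locking}, there is an arbitrarily small $h\in\R^m$ such that $h\cdot D_C$ is locked for all bad components $C$ simultaneously. Choose $a_0\in E$ spanning a dense line in $E/(E\cap\Lambda_0)$, with $a_0=0$ if $d=2$. Choose $a_1,a_2\in\R^d$ with $\xi(a_1)=(1,0)$ and $\xi(a_2)=(0,1)$. Let $U_\epsilon$ be the open set of parameters $\tilde v$ such that
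\[
\big|\tilde v_i-v'_i-\sqrt\epsilon\,a_0-\epsilon(a_1+h_ia_2)\big|<\epsilon^2\quad\text{for all }i .
\]
We will take $U'=U_\epsilon$ with $\epsilon$ small.

Consider a $\tilde v$-trajectory following a bad block, and discard its first $n_0$ steps. This changes $k_n$ by a bounded amount. By \eqref{eq:factor2}, for some bad component $C$,
\[
z_n:=p(x_n)=R'^nz_C+u_n,\qquad u_{n+1}-u_n=\tilde v_{i_n}-v'_{i_n}.
\]
The points $(s_n,t_n):=\xi(u_n)$ have increments $\epsilon(1,h_{i_n})+O(\epsilon^2)$. Join them by a polygonal line.

\smallskip
\emph{Claim. As $\epsilon\to0$, every portion of this line of bounded horizontal length is uniformly close to a leaf of $h\cdot D_C$.}

Take a sequence of such portions with $\epsilon\to0$. After integer translations, a subsequence converges to a Lipschitz graph with slope at most $\max|h_i|$. We must show that this graph is a leaf. If $d=2$, add to the edges of $D_C$ the set $\xi(\{u:z_C+u\in\cW\})$, which is a locally finite union of points and non-horizontal segments. Since $h$ is small, the limit graph meets the edges in finitely many points. It suffices to verify the differential equation on an arc that avoids them.

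Split the corresponding time interval into runs of $\lfloor\epsilon^{-3/4}\rfloor$ steps. Within a run starting at time $n$,
\[
z_{n+j}=R'^jz_n+j\sqrt\epsilon\,a_0+O(\epsilon^{1/4}).
\]
The numbers $j\sqrt\epsilon$ fill an interval of length about $\epsilon^{-1/4}$ with mesh tending to $0$, and this remains true within each residue class of $j$ modulo $q$. The linear flow in direction $a_0$ is uniquely ergodic on $E/(E\cap\Lambda_0)$. So if $(s_n,t_n)\to(s,t)$, the points of the run equidistribute on
\[
\bigcup_{j=0}^{q-1}\big(R'^jz_C+\xi^{-1}(s,t)\big).
\]
The set $\cW$ has measure zero in this union. For $d=2$ this follows from our choice of the arc. For $d\ge3$, the space $E$ contains a non-zero vector of $\Lambda$, so by Lemma~\ref{lem:gp}(a) it is not parallel to any member of $\cH$.

Fix $\theta>0$ and apply Lemma~\ref{lem:shadow} to $v'$. For small $\epsilon$, and apart from a bounded number of initial steps, $\dist(z_n,\cW)\ge\theta$ implies that $x_n$ is close to a $T'$-periodic point of $P_{i_n}$. By Lemma~\ref{lem:periodic}, it then implies $e_{i_n}=S(z_n)$. Letting $\epsilon\to0$ and then $\theta\to0$, we find that the average of the vectors $e_{i_{n+j}}$ over the run tends to $D_C(s,t)$. This holds for every convergent sequence of runs, and $D_C$ is continuous near the arc. So the limit graph has slope $h\cdot D_C$, which proves the claim.

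\smallskip
Let $G$ be the holonomy $\Phi_{0,1}$ of $h\cdot D_C$. Since $h\cdot D_C$ is locked, there are integers $l\ge1$ and $j$, heights $t_\pm$, and $\theta>0$ such that
\[
G^l(t_-)>t_-+j+\theta,\qquad G^l(t_+)<t_++j-\theta .
\]
Let $\tau_n$ be the height of the polygonal line at $s=nl$. By the claim, for small $\epsilon$ we have $|\tau_{n+1}-G^l(\tau_n)|<\theta$ for all trajectories and all $n$.

The map $G$ is increasing and commutes with integer translations. So the sequence $\tau_n-nj$ can never cross a point of $t_-+\Z$ downwards, nor a point of $t_++\Z$ upwards. It stays within distance $1$ of its initial value. Therefore $\zeta(u_n-u_0)$ is uniformly bounded, where $\zeta:=l\xi_2-j\xi_1$ is a non-zero rational form depending only on $C$. Finally,
\[
u_n-u_0=\pi_{\tilde v}(k_n)-\pi_{v'}(k_n),
\]
and $|\pi_{\tilde v}(k_n)|\le\diam\Omega$. So $\zeta\pi_{v'}(k_n)$ is uniformly bounded. The form $\zeta\pi_{v'}$ takes rational values on $\Z^m$ because $v'_i\in\Q\Lambda$.
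\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Density of Stability]
The set of stable parameters is open by definition. Let $U_0\subset\cV$ be non-empty and open.

A trajectory is \emph{$K$-confined} to a subspace $L\subset\R^m$ if $\dist(k_n,L)\le K$ for all $n$. Say that an open set has \emph{rank at most $r$} if there are a constant $K$ and a finite family $\cL$ of rational subspaces of dimension at most $r$, such that every trajectory of every parameter in the set is $K$-confined to a member of $\cL$. Every open set has rank at most $m$. Let $r$ be the least integer for which some non-empty open set $U\subset U_0$ has rank at most $r$, and fix $U$, $K$ and $\cL$.

For $L\in\cL$, the set of parameters having a trajectory $K$-confined to $L$ is closed in $U$, by compactness. If it is not all of $U$, replace $U$ by its complement and remove $L$ from $\cL$. After finitely many steps, every parameter in $U$ has a trajectory confined to each $L\in\cL$. We make two observations.

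\begin{enumerate}[label=(\roman*)]
\item \emph{If $v'\in U$, $L\in\cL$ and $\zeta\ne0$ is a linear form on $\R^d$, then $\zeta\pi_{v'}$ does not vanish on $L$.} Take a small $a\in\R^d$ with $\zeta(a)\ne0$, and a trajectory of $v'+(a,\dots,a)$ confined to $L$. Along it, $\zeta\pi_{v'}(k_n)+n\zeta(a)$ is bounded. So $\zeta\pi_{v'}(k_n)$ is unbounded.
\item \emph{Given finitely many subspaces of dimension at most $d$, there is a dense set of parameters with no trajectory confined to any of them.} For a dense set of $\tilde v$, the map $\pi_{\tilde v}$ is injective on each of these subspaces. But $\pi_{\tilde v}(k_n)$ is bounded and $|k_n|\to\infty$.
\end{enumerate}

Choose a base parameter $v\in U$, and shrink $U$ to lie in its $\eta_0$-ball. Suppose that $v$ has a bad block, and take $v'$ and $U'$ from Proposition~\ref{prop:drop}. For parameters in $U'$, every trajectory following a bad block is confined, with a uniform constant, to one of the finitely many rational subspaces
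\[
L\cap\ker(\zeta\pi_{v'}),\qquad L\in\cL .
\]
By (i), these subspaces have dimension at most $r-1$. Every parameter in $U'$ has a trajectory following a bad block $B$, namely any trajectory starting in $X_B$. So (ii) gives $r-1\ge d+1$.

By Proposition~\ref{prop:matching}(a), the trajectories following the other blocks are uniformly confined to finitely many rational subspaces of dimension $d+1\le r-1$. Thus $U'$ has rank at most $r-1$, which contradicts the choice of $r$.

Hence every block of $v$ satisfies Matching. By Proposition~\ref{prop:matching}(b), the parameter $v\in U_0$ is stable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We have shown that the base parameters whose blocks all satisfy Matching are dense. Each is the centre of a ball on which the construction of Proposition~\ref{prop:matching}(b) applies. On such a ball, $X(T_v)=T_v^n(\Omega)$ for a fixed $n$, so the set $\{(v,x):x\in\overline{X(T_v)}\}$ is semialgebraic.

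By Hardt's triviality theorem \cite{Ha}, the ball splits into finitely many semialgebraic sets $A$, over each of which the projection $A\times\Omega\to A$ has a trivialisation compatible with this set and with all the $A\times P_i$. Let $\cV'$ be the union of the interiors of these sets $A$, over all the balls. It is open and dense, and the trivialisations give (a).

For (b), use the notation of Proposition~\ref{prop:matching}. By Lemma~\ref{lem:sheets}(c), a power of $R_{\tilde v}$ acts on each torus $\R^d/\pi_{\tilde v}(L_0)$ as the translation by a non-zero multiple of $\pi_{\tilde v}(k_*)$. The vector $k_*$ is not in the span of $L_0$. So this translation is minimal whenever the coordinates of $\tilde v$ are algebraically independent over $\Q$.

For (c), cut $\Omega$ by a fine grid and assign each full-dimensional cell to a piece that meets it. Since each piece is the closure of its interior, the resulting polyhedral partition is close to the given one. Perturb the vectors to a stable parameter for this partition. All maps with nearby partitions and vectors are $\eta$-perturbations of it, and so they are of finite type.
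\end{proof}

\end{document}
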